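\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rT}{\mathrm{T}}
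\newcommand{\rH}{\mathrm{H}}
\newcommand{\wc}{\stackrel{\wedge}{,}}
\newcommand{\ddt}{\left.\frac{\rd}{\rd t}\right|_{t=0}}
\newcommand{\Lag}{\mathfrak{L}_{\mathrm{CYM}}}
\renewcommand{\refname}{List of References}

\begin{document}

\begin{center}
{\LARGE\bf Curved Yang-Mills theories via horizontal lifts}\\[0.3cm]
{\bf A short proof of gauge invariance for principal bundles\\
with a structural Lie group bundle}\\[0.4cm]
Claude. Autonomous unpublished manuscript\\[0.7cm]
\textbf{Abstract}\footnote{\textbf{LGB} stands for Lie group bundle, and \textbf{LAB} for Lie algebra bundle.}
\end{center}
\begin{quote}
We give a short proof of Fischer's theorem that the curved Yang-Mills Lagrangian on a principal LGB-bundle is well-defined and gauge invariant. The action of the LGB sends pairs of horizontal lifts to horizontal lifts, and hence it respects their Lie brackets. Applying the gauge field to this statement gives the transformation law of the field strength. No Darboux derivative and no structure equation enter, and nothing is assumed about the fibres. We also reprove the equivalence of the generalized Maurer-Cartan equation with its infinitesimal version. It reduces to the fact that a vector field on a connected Lie group is right-invariant exactly if it commutes with the left-invariant ones. Invariance under field redefinitions follows as a corollary.
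\end{quote}

\tableofcontents

\section{Introduction and summary}

Curved Yang-Mills gauge theory goes back to Kotov and Strobl \cite{KS}, who formulated it infinitesimally. Fischer \cite{F} constructed the global theory for a principal bundle $\pi\colon\cP\to M$ whose structure group is replaced by an LGB $\cG\to M$ with LAB $\fg$. Its data are:
\begin{itemize}
\item a connection form $\mu$ on $\cG$, which induces a linear connection $\nabla$ on $\fg$;
\item a 2-form $\zeta\in\Omega^2(M;\fg)$;
\item a gauge field $A$ on $\cP$, whose field strength $F$ is its curvature plus $\zeta$;
\item a spacetime metric on $M$ and an $\Ad$-invariant fibre metric $\kappa$ on $\fg$.
\end{itemize}
The main result of \cite{F} says that these data define a gauge invariant Lagrangian if $\mu$ is multiplicative and solves a generalized Maurer-Cartan equation involving $\zeta$.

The obstacle to the classical argument is that an element $g\in\cG$ acts on a single fibre of $\cP$. In \cite{F} one extends $g$ to a section $\sigma$. Right-translation by $\sigma$ fails to preserve horizontal vectors, the error being the Darboux derivative $\Delta\sigma$, and this error has to be carried through the curvature. That requires a formula for brackets of horizontal with vertical fields, the pullback of the Maurer-Cartan equation along $\sigma$, a four-term expansion of a bracket, and the differential of a gauge transformation in terms of a pullback Darboux derivative. One could instead substitute $\Ad_{\sigma^{-1}}\circ A_s+\Delta\sigma$ into the local formula for $F$, as in classical gauge theory. This needs the structure equation, the same pullback equation, and a formula for $\nabla\circ\Ad_\sigma$.

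Our proof of gauge invariance uses none of these steps, because it never extends $g$ to a section. The action as a whole, viewed as a map $\cP\times_M\cG\to\cP$, \emph{does} preserve horizontality, so there is no error term to follow.

\begin{remark}[Earlier work]
The theorems below and the definitions in Section \ref{sec:basics} are due to \cite{F}; our contribution is the proofs. Their ingredients have the following precedents.

Connections on principal LGB-bundles were introduced independently in \cite{CR}, where one also finds that horizontal lifts on $\cG$ multiply. An algebro-geometric theory of connections on groups and torsors is in \cite{BM}. Closest to our approach are Fatibene and Winterroth \cite{FW,WF}, who take our Eq.\ \eqref{eq:lifts} as the definition of a connection. A coordinate form of our Eq.\ \eqref{eq:cocycle} is stated without proof, and without $\zeta$, in \cite[\S4]{WF}. For $\cP=\cG$, Eq.\ \eqref{eq:cocycle} is the known multiplicativity of the curvature \cite{LSX,FM}.

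Bracketing vector fields which are compatible with a multiplication is the argument showing that multiplicative vector fields form a Lie algebra \cite{MX}. For ordinary principal bundles, the product rule of Lemma \ref{lem:product} appears in \cite[\S3]{SW2}, and naturality of curvature under parallel maps is used in \cite[Prop.\ 4.4]{SW1}. Describing $\nabla$ by brackets, as in Lemma \ref{lem:nabla}, goes back to \cite{CSS,FM}, and Yang-Mills connections are treated through horizontal lifts in \cite{FL}. That gauge invariance expresses naturality is stressed, for a different Yang-Mills theory, in \cite{G}.
\end{remark}

\subsection{Summary}

Let $X^\cP$ and $X^\cG$ be the horizontal lifts of a vector field $X$ on $M$, and write the differential of the action as a product. The argument is the implication
\[
X^\cP_p\cdot X^\cG_g=X^\cP_{p\cdot g}\ \text{ for all }X
\quad\Longrightarrow\quad
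[X^\cP,Y^\cP]_p\cdot[X^\cG,Y^\cG]_g=[X^\cP,Y^\cP]_{p\cdot g}.
\]
Applying $A$ shows that the curvature of $\cP$ is equivariant up to the curvature of $\cG$. The generalized Maurer-Cartan equation says that adding $\zeta$ cancels this defect. We obtain Theorem \ref{thm:main}.

\begin{theorem*}[Gauge invariance]
Let $\mu$ be a multiplicative Yang-Mills connection. Then $\Lag[A]=-\frac12\kappa(F_s\wc *F_s)$ does not depend on the gauge $s$, and $\Lag[H^!A]=\Lag[A]$ for every automorphism $H$ of $\cP$.
\end{theorem*}

The complete proof consists of Lemma \ref{lem:product}, Proposition \ref{prop:cov} and Subsection \ref{sec:inv}. The remaining subsections treat the companion results of \cite{F}. The first of them is Theorem \ref{thm:MC}.

\begin{theorem*}[Generalized Maurer-Cartan equation]
Let $\mu$ be multiplicative and let $\cG$ have connected fibres. Then the generalized Maurer-Cartan equation is equivalent to $R_\nabla=\ad_\zeta$.
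\end{theorem*}

In \cite{F} this is shown by differentiating the equation along families of sections, using a Leibniz rule for $\Delta$ and the curvature of a conjugate of $\nabla$. We read both conditions as invariance properties of one vertical vector field. The second companion result, on field redefinitions, is Corollary \ref{cor:redef}.

\subsection{Notation and assumed background}

Everything is smooth and finite-dimensional. We write $\rD f$ for tangent maps and $f^!$ for pullbacks of forms. The value of a $\pi^*\fg$-valued form at a point over $x\in M$ is regarded as an element of $\fg_x$, and $\frac12[\omega\wc\omega](U,V)=[\omega(U),\omega(V)]$. Pullbacks of $\nabla$ are again called $\nabla$. From
$\rd^\nabla\omega(U,V)=\nabla_U(\omega(V))-\nabla_V(\omega(U))-\omega([U,V])$ we get, for any linear connection,
\begin{equation}\label{eq:d}
\rd^\nabla\omega(U,V)=-\omega([U,V])\qquad\text{if }\omega(U)=\omega(V)=0 .
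\end{equation}
We use the following textbook facts \cite{Lee}; gauge invariance needs only the first.
\begin{enumerate}
\item[(B1)] If $U,V$ are $f$-related to $U',V'$, then $[U,V]$ is $f$-related to $[U',V']$.
\item[(B2)] If $U$ has the complete flow $\phi_t$, then $\ddt(\phi_t)_*V=[V,U]$. This bracket vanishes identically if and only if all $\phi_t$ preserve $V$.
\item[(B3)] The fundamental vector fields of a right action satisfy $[\overline u,\overline v]=\overline{[u,v]}$. A connected Lie group is generated by its exponentials.
\end{enumerate}

\section{Needed basics (definitions only)}\label{sec:basics}

\subsection{LGBs and their principal bundles}

An \textbf{LGB} $\pi_\cG\colon\cG\to M$ is a fibre bundle of Lie groups whose local trivializations can be chosen to be fibrewise group isomorphisms. Its unit section is $e$, and its \textbf{LAB} $\fg$ has the Lie algebras $\fg_x=\rT_{e_x}\cG_x$ as fibres.

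\begin{definition}[Principal $\cG$-bundle]
A \textbf{principal $\cG$-bundle} is a fibre bundle $\pi\colon\cP\to M$ with a fibrewise right action
\[
\Phi\colon\cP*\cG\coloneqq\cP\times_M\cG\to\cP,\qquad(p,g)\mapsto p\cdot g,
\]
such that $\cP$ is, locally over $M$, equivariantly diffeomorphic to $\cG$. A \textbf{gauge} is a local section of $\cP$. The group $\Aut(\cP)$ consists of the diffeomorphisms $H$ of $\cP$ with $\pi\circ H=\pi$ and $H(p\cdot g)=H(p)\cdot g$.
\end{definition}

In particular $\cG_x$ acts simply transitively on $\cP_x$, and $\cG$ is itself a principal $\cG$-bundle. The assignment $v\mapsto\overline v_p\coloneqq\ddt p\cdot\exp(tv)$ identifies $\fg_x$ with the vertical space at $p\in\cP_x$. For a section $\sigma$ of $\cG$ we put $r_\sigma(p)\coloneqq p\cdot\sigma_{\pi(p)}$. Thus the vertical field $\overline\nu$ of $\nu\in\Gamma(\fg)$ has the flow $r_{\exp(t\nu)}$.

The tangent vectors of $\cP*\cG$ at $(p,g)$ are the pairs $(Z,W)\in\rT_p\cP\times\rT_g\cG$ whose entries lie over the same vector of $\rT M$. We call such pairs \textbf{composable} and write
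\[
Z\cdot W\coloneqq\rD\Phi(Z,W)\in\rT_{p\cdot g}\cP .
\]
This is linear in the pair, and it lies over the same vector of $\rT M$ as $Z$ and $W$. Differentiating $p\cdot(g\exp(tv))=(p\cdot g)\cdot\exp(tv)$ gives
\begin{equation}\label{eq:vert}
0_p\cdot\overline v_g=\overline v_{p\cdot g}.
\end{equation}

\subsection{Connections and the field strength}

Fix a horizontal distribution $\rH\cG$ on $\cG$. Its connection form $\mu\in\Omega^1(\cG;\pi_\cG^*\fg)$ has kernel $\rH\cG$ and satisfies $\mu(\overline v)=v$. The \textbf{Darboux derivative} of a section is $\Delta\sigma\coloneqq\sigma^!\mu$, and
\[
\nabla_X\nu\coloneqq\ddt\bigl(\Delta\exp(t\nu)\bigr)(X)
\qquad\text{for }X\in\fX(M),\ \nu\in\Gamma(\fg).
\]
For multiplicative $\mu$ (see below) this is a linear connection on $\fg$, as we check in Lemma \ref{lem:nabla}. The proof of gauge invariance meets $\nabla$ only through Eq.\ \eqref{eq:d}.

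\begin{definition}[Connection 1-form]\label{def:A}
For $Z\in\rT_p\cP$ and $g\in\cG_{\pi(p)}$, the \textbf{modified right-pushforward} is $\fr_{g*}Z\coloneqq Z\cdot W$, where $W$ is the unique vector of $\rH_g\cG$ composable with $Z$. A form $A\in\Omega^1(\cP;\pi^*\fg)$ is a \textbf{connection 1-form} if, for all such $Z,g$ and all $v\in\fg$,
\[
A(\overline v)=v,\qquad A(\fr_{g*}Z)=\Ad_{g^{-1}}A(Z).
\]
\end{definition}

\begin{remark}[The version with sections]
Let $\sigma$ be a local section through $g$, and let $X=\rD\pi(Z)$. Then $\rD r_\sigma(Z)=Z\cdot\rD\sigma(X)$ and $\rD\sigma(X)=W+\overline{\Delta\sigma(X)}_g$. By \eqref{eq:vert} we get $\fr_{g*}Z=\rD r_\sigma(Z)-\overline{\Delta\sigma(X)}_{p\cdot g}$, which is the other description of $\fr_{g*}$ used in \cite{F}.
\end{remark}

\begin{definition}[Multiplicative Yang-Mills connection]
The form $\mu$ is \textbf{multiplicative} if $\mu(Z\cdot W)=\Ad_{g^{-1}}\mu(Z)+\mu(W)$ for all composable $Z\in\rT\cG$ and $W\in\rT_g\cG$. It is a \textbf{multiplicative Yang-Mills connection} w.r.t.\ $\zeta\in\Omega^2(M;\fg)$ if it also solves the \textbf{generalized Maurer-Cartan equation}
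\begin{equation}\label{eq:MC}
\Bigl(\rd^\nabla\mu+\tfrac12[\mu\wc\mu]\Bigr)_g
=\Ad_{g^{-1}}\circ\bigl(\pi_\cG^!\zeta\bigr)_g-\bigl(\pi_\cG^!\zeta\bigr)_g
\qquad\text{for all }g\in\cG .
\end{equation}
\end{definition}

\begin{definition}[Field strength]
Let $\mu$ be multiplicative, $\zeta\in\Omega^2(M;\fg)$, and $A$ a connection 1-form. With $h$ the projection of $\rT\cP$ onto $\ker A$ along the vertical bundle, the \textbf{field strength} is
\[
F\coloneqq\rd^\nabla A\circ(h,h)+\pi^!\zeta .
\]
For a gauge $s$ we put $F_s\coloneqq s^!F$.
\end{definition}

Both summands of $F$ vanish on vertical vectors. Hence $F$ at $p\in\cP_x$ is the pullback of a unique element $F(p)\in\Lambda^2\rT_x^*M\otimes\fg_x$, and $F_s|_x=F(s_x)$.

\section{Connections and curvature via horizontal lifts}

From here on $\mu$ is multiplicative and $\zeta\in\Omega^2(M;\fg)$ is fixed.

\subsection{The product rule}

\begin{lemma}[Product rule]\label{lem:product}
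A form $A\in\Omega^1(\cP;\pi^*\fg)$ is a connection 1-form if and only if
\begin{equation}\label{eq:product}
A(Z\cdot W)=\Ad_{g^{-1}}A(Z)+\mu(W)
\end{equation}
for all composable $Z\in\rT_p\cP$ and $W\in\rT_g\cG$. In particular, $\mu$ is a connection 1-form on $\cP=\cG$.
\end{lemma}

\begin{proof}
Write $W$ as a horizontal vector plus $\overline{\mu(W)}_g$. By linearity and \eqref{eq:vert},
\[
Z\cdot W=\fr_{g*}Z+\overline{\mu(W)}_{p\cdot g},
\]
so Definition \ref{def:A} implies \eqref{eq:product}. Conversely, the two conditions of that definition are the cases $(Z,W)=(0_p,\overline v_e)$ and $W\in\rH\cG$ of \eqref{eq:product}.
\end{proof}

For $X\in\fX(M)$ let $X^\cP$ and $X^\cG$ be its lifts to $\ker A$ and $\ker\mu$. Their product lies over $X$, and $A$ annihilates it by \eqref{eq:product}. Therefore
\begin{equation}\label{eq:lifts}
X^\cP_p\cdot X^\cG_g=X^\cP_{p\cdot g}.
\end{equation}

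\begin{remark}[Ehresmann connections]
Eq.\ \eqref{eq:lifts} says that $\fr_{g*}$ maps $\ker A_p$ onto $\ker A_{p\cdot g}$. Conversely, given a horizontal distribution with this invariance, define $A$ as zero on it and by $A(\overline v)=v$. Then $A$ is equivariant, since $\fr_{g*}\overline v_p=\overline v_p\cdot0_g=\overline{\Ad_{g^{-1}}v}_{p\cdot g}$. So our formulation agrees with the one by distributions in \cite{F}, on $\cP$ as well as on $\cG$.
\end{remark}

\subsection{Transformation of the field strength}

For $X,Y\in\fX(M)$ we abbreviate
\[
\Omega^\cP(p)\coloneqq-A\bigl([X^\cP,Y^\cP]_p\bigr),\qquad
\Omega^\cG(g)\coloneqq-\mu\bigl([X^\cG,Y^\cG]_g\bigr),\qquad
z\coloneqq\zeta(X,Y),
\]
where $z$ is always evaluated at the relevant base point. By \eqref{eq:d},
\begin{equation}\label{eq:F}
F(p)(X,Y)=\Omega^\cP(p)+z,
\end{equation}
and the generalized Maurer-Cartan equation, evaluated on $(X^\cG,Y^\cG)$, reads
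\begin{equation}\label{eq:MCh}
\Omega^\cG(g)=\Ad_{g^{-1}}z-z .
\end{equation}

\begin{proposition}[Covariance of the field strength]\label{prop:cov}
Every connection 1-form satisfies
\begin{equation}\label{eq:cocycle}
\Omega^\cP(p\cdot g)=\Ad_{g^{-1}}\Omega^\cP(p)+\Omega^\cG(g).
\end{equation}
Consequently, $F(p\cdot g)=\Ad_{g^{-1}}\circ F(p)$ holds on $\cP*\cG$ if and only if \eqref{eq:MCh} holds for all $X$, $Y$ and $g$. In particular it holds for multiplicative Yang-Mills connections.
\end{proposition}

\begin{proof}
The vector field $(X^\cP,X^\cG)$ on $\cP\times\cG$ is tangent to $\cP*\cG$, and by \eqref{eq:lifts} its restriction is $\Phi$-related to $X^\cP$. The same holds for $Y$. Brackets on $\cP\times\cG$ are taken componentwise, so (B1) gives
\[
[X^\cP,Y^\cP]_p\cdot[X^\cG,Y^\cG]_g=[X^\cP,Y^\cP]_{p\cdot g}.
\]
Applying $-A$ and the product rule yields \eqref{eq:cocycle}. With \eqref{eq:F} we conclude
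\[
\bigl(F(p\cdot g)-\Ad_{g^{-1}}\circ F(p)\bigr)(X,Y)=\Omega^\cG(g)+z-\Ad_{g^{-1}}z .\qedhere
\]
\end{proof}

\section{Curved Yang-Mills gauge theory}

\subsection{Gauge invariance}\label{sec:inv}

By a spacetime we mean an oriented pseudo-Riemannian manifold; its Hodge star is $*$.

\begin{theorem}[Gauge invariance of the Lagrangian, \cite{F}]\label{thm:main}
Let $\cG$ be an LGB over a spacetime $M$, $\kappa$ an $\Ad$-invariant fibre metric on $\fg$, and $\mu$ a multiplicative Yang-Mills connection w.r.t.\ $\zeta$. Let $A$ be a connection 1-form on a principal $\cG$-bundle $\cP$. Then:
\begin{enumerate}
\item The forms $-\frac12\kappa(F_s\wc*F_s)$, for all gauges $s$, are the restrictions of one top-degree form $\Lag[A]$ on $M$.
\item For every $H\in\Aut(\cP)$, the form $H^!A$ is a connection 1-form and
\[
\Lag[H^!A]=\Lag[A].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
$\bullet$ For $p\in\cP_x$ put $L(p)\coloneqq-\frac12\kappa\bigl(F(p)\wc*F(p)\bigr)$. The Hodge star acts on the form part of $F(p)$, while $\Ad_{g^{-1}}$ acts on the $\fg_x$-part and preserves $\kappa$. So Proposition \ref{prop:cov} gives $L(p\cdot g)=L(p)$, and $L$ is constant on $\cP_x$. Since $F_s|_x=F(s_x)$, this proves (1), with $\Lag[A]_x=L(p)$ for any $p\in\cP_x$.

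$\bullet$ Differentiating $H(p\cdot g)=H(p)\cdot g$ gives $\rD H(Z\cdot W)=\rD H(Z)\cdot W$. Hence $A'\coloneqq H^!A$ inherits the product rule from $A$ and is a connection 1-form. Its horizontal lifts are $H$-related to those of $A$, because $\pi\circ H=\pi$. By (B1) and \eqref{eq:F}, its field strength is $F'(p)=F(H(p))$. As $H(p)\in\cP_x$, we get $\Lag[A']_x=L(H(p))=\Lag[A]_x$.
\end{proof}

\begin{remark}[Transformation laws]
The usual laws for $F$ are all contained in Proposition \ref{prop:cov}. We have $F_{s\cdot\sigma}=\Ad_{\sigma^{-1}}\circ F_s$. If $H(p)=p\cdot g$, then $(H^!F)_p=\Ad_{g^{-1}}\circ F_p$. Finally $F(\fr_{g*}Z,\fr_{g*}Z')=\Ad_{g^{-1}}F(Z,Z')$, since $\fr_{g*}$ covers the identity of $\rT M$.
\end{remark}

\subsection{The generalized Maurer-Cartan equation}

We now relate \eqref{eq:MC} to the curvature $R_\nabla$ of $\nabla$.

\begin{lemma}[$\nabla$ as a bracket, and the structure equation]\label{lem:nabla}
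The operator $\nabla$ is a linear connection on $\fg$, and every connection 1-form $A$ satisfies
\begin{align}
[X^\cP,\overline\nu]&=\overline{\nabla_X\nu},\label{eq:bracket}\\
\rd^\nabla A+\tfrac12[A\wc A]&=\rd^\nabla A\circ(h,h)\label{eq:structure}
\end{align}
for all $X\in\fX(M)$ and $\nu\in\Gamma(\fg)$. In particular, \eqref{eq:MC} is equivalent to \eqref{eq:MCh} for all $X$, $Y$ and $g$.
\end{lemma}

\begin{proof}
$\bullet$ For $\sigma\in\Gamma(\cG)$, the vector $\rD r_\sigma(X^\cP_p)=X^\cP_p\cdot\rD\sigma(X)$ lies over $X$, and $A$ maps it to $\Delta\sigma(X)$ by the product rule. Thus
\[
(r_\sigma)_*X^\cP=X^\cP+\overline{\Delta\sigma(X)}.
\]
Taking $\sigma=\exp(t\nu)$ and differentiating at $t=0$ gives \eqref{eq:bracket} by (B2). For $\cP=\cG$, this formula transfers linearity in $\nu$ and the Leibniz rule from the Lie bracket to $\nabla$. Tensoriality in $X$ holds by definition.

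$\bullet$ The two sides of \eqref{eq:structure} agree on pairs of horizontal vectors. The left side equals $\nabla_X\nu-A([X^\cP,\overline\nu])=0$ on $(X^\cP,\overline\nu)$. On $(\overline\eta,\overline\nu)$ it equals $-A([\overline\eta,\overline\nu])+[\eta,\nu]=0$, by (B3) and because pullback sections are parallel along the fibres. This proves \eqref{eq:structure}. Taking $A=\mu$, we see that both sides of \eqref{eq:MC} vanish on vertical vectors, so only \eqref{eq:MCh} remains.
\end{proof}

\begin{theorem}[Generalized Maurer-Cartan equation, \cite{F}]\label{thm:MC}
Let $\mu$ be multiplicative and $\zeta\in\Omega^2(M;\fg)$. Then \eqref{eq:MC} implies
\begin{equation}\label{eq:inf}
R_\nabla(X,Y)\nu=[\zeta(X,Y),\nu]\qquad\text{for all }X,Y\in\fX(M),\ \nu\in\Gamma(\fg).
\end{equation}
If the fibres of $\cG$ are connected, the converse holds as well.
\end{theorem}

\begin{proof}
Fix $X,Y$ and consider the vertical vector field
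\[
V\coloneqq[X,Y]^\cG-[X^\cG,Y^\cG]+\overline z
\]
on $\cG$. It satisfies $\mu(V_g)=\Omega^\cG(g)+z$.

$\bullet$ Eq.\ \eqref{eq:cocycle} with $\cP=\cG$ and $p=g=e$ gives $\Omega^\cG(e)=0$, so $V_e=z$. On each fibre, $\mu$ is the left Maurer-Cartan form, which takes the value $\Ad_{g^{-1}}z$ on the right-translate of $z$ by $g$. Hence \eqref{eq:MCh} says that \emph{$V$ is right-invariant on every fibre}.

$\bullet$ By \eqref{eq:bracket}, the Jacobi identity and (B3),
\[
[V,\overline\nu]
=\overline{\nabla_{[X,Y]}\nu-\nabla_X\nabla_Y\nu+\nabla_Y\nabla_X\nu+[z,\nu]}
=\overline{[z,\nu]-R_\nabla(X,Y)\nu}.
\]
By (B2), Eq.\ \eqref{eq:inf} therefore says that \emph{$V$ is invariant under right-translations by exponentials}.

The first invariance implies the second. The two are equivalent for connected fibres, since these are generated by exponentials.
\end{proof}

\begin{example}[Disconnected fibres]
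Equip $\cG=\mathbb R^2\times\mathrm O(2)$ with the product connection, and take any $\zeta\neq0$. Then $R_\nabla=0=\ad_\zeta$, but for a reflection $g$, Eq.\ \eqref{eq:MCh} reads $0=-2z$. So the converse in Theorem \ref{thm:MC} needs its hypothesis. Theorem \ref{thm:main} has no such restriction, as its proof does not pass through \eqref{eq:inf}.
\end{example}

\subsection{Field redefinitions}

For $\lambda\in\Omega^1(M;\fg)$, the \textbf{field redefinitions} of \cite{F} are
\[
\mu^\lambda_g\coloneqq\mu_g+(\Ad_{g^{-1}}-\mathrm{id})\circ\bigl(\pi_\cG^!\lambda\bigr)_g,\qquad
\zeta^\lambda\coloneqq\zeta+\rd^\nabla\lambda+\tfrac12[\lambda\wc\lambda],\qquad
A^\lambda\coloneqq A-\pi^!\lambda .
\]

\begin{corollary}[Invariance under field redefinitions, \cite{F}]\label{cor:redef}
Let $\mu$ be a multiplicative Yang-Mills connection w.r.t.\ $\zeta$, and $A$ a connection 1-form. Then $\mu^\lambda$ is a multiplicative Yang-Mills connection w.r.t.\ $\zeta^\lambda$, and $A^\lambda$ is a connection 1-form w.r.t.\ $\mu^\lambda$ with field strength $F^\lambda=F$.
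\end{corollary}

\begin{proof}
$\bullet$ The forms $\mu^\lambda$ and $\mu$ agree on vertical vectors. With $c(g)\coloneqq\Ad_{g^{-1}}-\mathrm{id}$ we have
\[
c(qg)=\Ad_{g^{-1}}\circ c(q)+c(g),\qquad -\mathrm{id}=-\Ad_{g^{-1}}+c(g).
\]
The first identity shows that $\mu^\lambda$ is multiplicative. The second shows that $A^\lambda$ obeys the product rule w.r.t.\ $\mu^\lambda$.

$\bullet$ The horizontal lift of $X$ w.r.t.\ $A^\lambda$ is $X^\cP+\overline{\lambda(X)}$. By \eqref{eq:bracket} and (B3), the bracket of two such lifts is
\[
[X^\cP,Y^\cP]+\overline{\nabla_X(\lambda(Y))-\nabla_Y(\lambda(X))+[\lambda(X),\lambda(Y)]}.
\]
It lies over $[X,Y]$, so $-A^\lambda$ maps it to $\Omega^\cP-(\zeta^\lambda-\zeta)(X,Y)$. Now \eqref{eq:F} gives $F^\lambda=F$.

$\bullet$ In particular $F^\lambda$ is covariant. By Proposition \ref{prop:cov} and Lemma \ref{lem:nabla}, $\mu^\lambda$ solves \eqref{eq:MC} w.r.t.\ $\zeta^\lambda$.
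\end{proof}

\section{Future prospects}

Connections on principal Lie groupoid bundles, taken relative to a Cartan connection, are studied in \cite{FJKS,AMS}. Our argument uses that $\cP$ and $\cG$ fibre over the same manifold, so that the two lifts of a vector field are composable everywhere. For a groupoid acting along a Higgs field this is in general no longer the case, and we make no claim about that setting. It would be interesting to know whether covariance of the field strength can there also be read off from a single bracket.

\end{document}
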